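\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}

\title[The hyperbolic Gauss map and the maximum principle]
{Ramification of the hyperbolic Gauss map via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kawakami's estimate for the totally ramified value number of the hyperbolic Gauss map of pseudo-algebraic and algebraic constant mean curvature one surfaces in hyperbolic three-space. The strict inequality for algebraic surfaces is obtained by applying the maximum principle to a coordinate function, without using the Osserman-type inequality of Umehara and Yamada.
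\end{abstract}

\maketitle

\section*{Introduction}

Surfaces of constant mean curvature one (CMC-$1$) in hyperbolic $3$-space $\Hy^3$ are projections of holomorphic null curves in $SL(2,\C)$ (\cite{Br}, \cite{UY1}), and their hyperbolic Gauss map $G$ is meromorphic. Z.~Yu \cite{Yu} proved that a nonconstant $G$ misses no more than four values if the surface is complete. Kawakami \cite[Theorem 2.3]{Ka} found a finer bound for pseudo-algebraic surfaces, modelled on the work of Osserman \cite{O1} and of Kawakami, Kobayashi and Miyaoka \cite{KKM} on minimal surfaces in $\R^3$. For genus $\gamma$, $k$ punctures and $d=\deg G$, the totally ramified value number $\nu_G$ satisfies
\[
\nu_G\le 2+\frac2R,\qquad \frac1R=\frac{\gamma-1+k/2}{d}\le1,
\]
and $R^{-1}<1$ if the surface is algebraic.

The two displayed inequalities come from counting zeros and poles. The difficulty lies in the strict one. Kawakami derives it from a lemma of Umehara and Yamada \cite[Lemma 3]{UY2}, by which the dual metric has a pole of order at least two at every end. That lemma belongs to their local theory of regular ends, developed in \cite{UY1} by the Frobenius method. Kokubu, Takahashi, Umehara and Yamada \cite[Section 4]{KTUY} proved it for more general target spaces, using the theory of linear differential equations with regular singularities.

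In this paper we show that the theorem needs neither this lemma nor the theory behind it. If $R=1$, then the null curve $F$ has a logarithmic derivative with only simple poles, and the residues are nilpotent. A nilpotent matrix is as small as we like in a suitable basis. So the coordinate function $\trace FF^*$ grows more slowly than any power at the ends, and the maximum principle gives a contradiction. We use no series solutions, monodromy matrices or Schwarzian derivatives.

Section 1 fixes the notation and the two classes of surfaces. Section 2 proves the theorem in three steps. The first two are the counts of \cite{KKM} and \cite{Ka} in condensed form. The third is our contribution, and we have not found it in the literature, although its ingredients are known. The subharmonicity of $\trace FF^*$ is used in \cite[Section 3]{KTUY} to exclude compact surfaces, slow growth at a nilpotent residue is classical, and the auxiliary power of $|z|$ is the device of Phragm\'en and Lindel\"of. At the end we note that the lemma of Umehara and Yamada follows with a few more lines.

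\section{Preliminaries}

For a $2\times2$ complex matrix $X$, put $\|X\|^2=\trace XX^*$ and $\|X\,dz\|=\|X\|\,|dz|$. Then $\|XY\|\le\|X\|\,\|Y\|$, and $\|X^{-1}\|=\|X\|$ if $\det X=1$. A holomorphic matrix function $H$ satisfies
\begin{equation}\label{sub}
(\|H\|^2)_{z\bar z}=\|H_z\|^2,
\end{equation}
so $\|H\|^2$ is subharmonic.

We use the model $\Hy^3=\{XX^*\mid X\in SL(2,\C)\}$. Let $M$ be a Riemann surface with universal cover $\widetilde M$, and let $f\colon\widetilde M\to\Hy^3$ be a conformal CMC-$1$ immersion with induced metric $ds^2$.

\begin{theorem}[Bryant \cite{Br}, Umehara and Yamada \cite{UY1}]
There is a holomorphic immersion $F=(F_{ij})\colon\widetilde M\to SL(2,\C)$ such that
\[
f=FF^*,\qquad \det dF=0,\qquad ds=\|F^{-1}dF\|.
\]
\end{theorem}

The \emph{hyperbolic Gauss map} is $G=dF_{11}/dF_{21}=dF_{12}/dF_{22}$. We assume throughout that $G$ is nonconstant. This excludes only the horosphere, for which $d=0$ and the ratio $1/R$ is undefined.

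The holomorphic form $\alpha=dF\,F^{-1}$ has no zeros. It is trace-free, and its first row is $G$ times its second. Hence, with $\omega^\sharp=-\alpha_{21}$,
\begin{equation}\label{alpha}
\alpha=-\begin{pmatrix}G&-G^2\\ 1&-G\end{pmatrix}\omega^\sharp,
\qquad \|\alpha\|=(1+|G|^2)\,|\omega^\sharp|.
\end{equation}
The pair $(G,\omega^\sharp)$ is the \emph{dual Weierstrass data} and $\|\alpha\|^2$ is the \emph{dual metric} of \cite{UY2}. If $f$ descends to $M$, so do these, because $\alpha=(\partial f)f^{-1}$.

For a constant $a\in GL(2,\C)$ we have $d(aF)=(a\alpha a^{-1})\,aF$. Therefore, along any path,
\begin{equation}\label{growth}
\bigl|\,d\log\|aF\|\,\bigr|\le\|a\alpha a^{-1}\|.
\end{equation}
This gives at once the following known fact (see also \cite[Lemma 4.1]{KTUY}).

\begin{lemma}[\cite{UY2}, \cite{Yu}]\label{complete}
If $ds^2$ is complete, so is the dual metric.
\end{lemma}

\begin{proof}
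On a path of finite dual length, $\|F\|$ is bounded by \eqref{growth}. Since $ds=\|F^{-1}\alpha F\|\le\|F\|^2\|\alpha\|$, the path has finite length for $ds^2$ too, so it is not divergent.
\end{proof}

\begin{definition}[\cite{Ka}]
Suppose that $f$ is complete.
\begin{enumerate}
\item[(i)] It is \emph{pseudo-algebraic} with \emph{basic domain} $M$ if $M=\overline M_\gamma\setminus\{p_1,\dots,p_k\}$ for a compact Riemann surface $\overline M_\gamma$ of genus $\gamma$, and $G$, $\omega^\sharp$ descend to $M$ and are meromorphic on $\overline M_\gamma$.
\item[(ii)] It is \emph{algebraic} if $f$ itself descends to $M$ and the dual metric has finite total curvature on $M$.
\end{enumerate}
\end{definition}

\begin{remark}
The statement of Kawakami's theorem presupposes that algebraic surfaces are pseudo-algebraic, so that $\gamma$, $k$ and $d$ are defined. We recall the standard reason. The dual metric is complete, nonpositively curved and of finite total curvature. A surface with such a metric is conformally a compact surface with finitely many punctures (\cite{Hu}, \cite[Theorem 9.1]{O2}). The total absolute curvature is the spherical area covered by $G$, so by Picard's theorem $G$ has no essential singularity. Near a puncture, $\|\alpha\|$ is then comparable to $|\omega^\sharp|$ or to $|G^2\omega^\sharp|$. Finally, a zero-free holomorphic form on a punctured disk which gives infinite length to every path tending to the puncture is meromorphic there \cite[Lemma 9.6]{O2}.
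\end{remark}

\section{Ramification estimate for pseudo-algebraic and algebraic CMC-$1$ surfaces}

\begin{definition}
For $b\in\C\cup\{\infty\}$, let $\nu_b$ be the least multiplicity with which $G$ takes the value $b$ on $M$, and let $\nu_b=\infty$ if $b$ is omitted. The value $b$ is \emph{totally ramified} if $\nu_b\ge2$. We write $D_G$ for the number of omitted values. The \emph{totally ramified value number} is
\[
\nu_G=\sum_{\nu_b\ge2}\Bigl(1-\frac1{\nu_b}\Bigr).
\]
\end{definition}

For a pseudo-algebraic surface the sum is finite, since each $b$ in it is a critical value of $G$ or one of the $G(p_j)$.

\begin{theorem}[{Kawakami \cite[Theorem 2.3]{Ka}}]\label{main}
Let $f$ be a pseudo-algebraic CMC-$1$ surface with basic domain $M=\overline M_\gamma\setminus\{p_1,\dots,p_k\}$, and let $G$ have degree $d$ on $\overline M_\gamma$. Then
\[
D_G\le\nu_G\le2+\frac2R,\qquad \frac1R=\frac{\gamma-1+k/2}{d}\le1.
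\]
If $f$ is algebraic, then $R^{-1}<1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the bound on $\nu_G$.}
Each omitted value contributes $1$ to $\nu_G$, so $D_G\le\nu_G$. Let $n_b$ be the number of distinct preimages of $b$ in $\overline M_\gamma$. At most $d/\nu_b$ of them lie in $M$, and there are $k$ punctures in all. Summing over the totally ramified values and using the Riemann--Hurwitz formula, we get
\[
d\,\nu_G=\sum_b\Bigl(d-\frac d{\nu_b}\Bigr)\le k+\sum_b(d-n_b)\le k+2d+2\gamma-2.
\]
Thus $\nu_G\le2+2/R$.

\medskip
\emph{Step 2: $R^{-1}\le1$.}
The form $\alpha$ has no zeros or poles on $M$. By Lemma \ref{complete}, it has a pole at each $p_j$, of order $m_j\ge1$ say. By \eqref{alpha}, its divisor is that of $\omega^\sharp$ minus twice the polar divisor of $G$. Taking degrees gives $-\sum m_j=2\gamma-2-2d$, that is,
\begin{equation}\label{count}
1-\frac1R=\frac1{2d}\sum_{j=1}^k(m_j-1)\ge0.
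\end{equation}

\medskip
\emph{Step 3: the algebraic case.}
Suppose that $f$ is algebraic and $R^{-1}=1$. By \eqref{count}, all the poles of $\alpha$ are simple. The function
\[
u=\|F\|^2=\trace f
\]
is single-valued on $M$. Since $u_{z\bar z}=\|F_z\|^2>0$, it has no maximum. We shall show that it must have one.

Choose disjoint closed coordinate disks $\{|z|\le1\}$ centered at the punctures. On one of them write $\alpha=A(z)\,dz/z$, where $A$ is holomorphic and $A(0)\ne0$. By \eqref{alpha} we have $A^2=0$. All nonzero nilpotent $2\times2$ matrices are similar, so for any $\varepsilon>0$ there is $a\in GL(2,\C)$ with
\[
aA(0)a^{-1}=\begin{pmatrix}0&\varepsilon/2\\0&0\end{pmatrix}.
\]
Hence $\|a\alpha a^{-1}\|\le\varepsilon\,|dz|/|z|$ on some punctured disk $0<|z|\le\delta$. The function $\|aF\|^2=\trace(afa^*)$ is also single-valued. Integrating \eqref{growth} along radii from the circle $|z|=\delta$, we find
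\[
\|F\|\le\|a^{-1}\|\,\|aF\|=O(|z|^{-\varepsilon})\qquad(z\to0).
\]
Thus $|z|^{4\varepsilon}u$ tends to $0$ at the puncture. It is subharmonic by \eqref{sub}, being locally $\|z^{2\varepsilon}F\|^2$. The maximum principle gives $|z|^{4\varepsilon}u\le\max_{|z|=1}u$ for $0<|z|\le1$. The right side does not depend on $\varepsilon$, so letting $\varepsilon\to0$ yields
\begin{equation}\label{bound}
u\le\max_{|z|=1}u\qquad(0<|z|\le1).
\end{equation}
The complement of the open disks in $\overline M_\gamma$ is a compact subset of $M$ (all of $M$ if $k=0$). By \eqref{bound}, the maximum of $u$ on this set is a maximum on $M$. This contradiction proves $R^{-1}<1$.
\end{proof}

In particular, $D_G\le3$ for algebraic surfaces. The single-valuedness of $f$ is essential in Step 3. Indeed, the Voss cousin of \cite{Ka}, with $G=z$ and $\omega^\sharp=dz/\prod_{j=1}^3(z-a_j)$ on $\C\setminus\{a_1,a_2,a_3\}$, is pseudo-algebraic and has $R=1$ and $D_G=\nu_G=4$.

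\begin{remark}
Although Theorem \ref{main} does not need it, the same argument recovers \cite[Lemma 3]{UY2}: $m_j\ge2$ at \emph{every} end of an algebraic surface. Suppose that $m_j=1$ for one $j$. The proof of \eqref{bound} is local, so $u$ is bounded near $p_j$. Since $\|A\|\le\|zF_z\|\,\|F\|$ and $A(0)\ne0$, we have $\|zF_z\|\ge c$ near $p_j$ for some $c>0$. Let $\psi(t)$ be the mean of $u$ over the circle $|z|=e^{-t}$. By \eqref{sub}, $\psi''(t)$ is the mean of $4\|zF_z\|^2$ over that circle. So $\psi''\ge4c^2$ for large $t$, which is impossible because $\psi$ is bounded. With \eqref{count}, this gives the Osserman-type inequality $d\ge\gamma-1+k$ of \cite{UY2}.
\end{remark}

\end{document}
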